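\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{co}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title{A gap in the orders of finite generalized hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haemers and Roos proved in 1981 that a finite generalized hexagon of order $(s,t)$ with $s \geq 2$ satisfies $t \leq s^3$. We show that hexagons which do not attain this bound stay away from it by a constant factor: either $t=s^3$ or $t<s^3/\sqrt{2}$. We deduce this from a new inequality for regular near polygons, which strengthens the absolute bound by means of the parallelism between lines. That inequality holds with equality for the generalized hexagons of order $(s,s^3)$.
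\end{abstract}

\section{Introduction} \label{sec1}

The purpose of this paper is to prove a new restriction on the order of a finite generalized hexagon. It implies that the ratio $t/s^3$ cannot approach $1$ without being equal to $1$. The main part of the argument works for every regular near polygon with at least three points per line, and we present it in that generality.

All geometries in this paper are finite, and distances $\dist(\cdot,\cdot)$ are taken in the collinearity graph. A {\em near $2d$-gon} is a partial linear space whose collinearity graph has diameter $d$, and in which each line $L$ has exactly one point nearest to any given point $w$. We denote that point by $\pi_L(w)$. The geometry has {\em order} $(s,t)$ if there are $s+1$ points on each line and $t+1$ lines through each point. A {\em generalized hexagon} of order $(s,t)$ is a near hexagon of that order in which two points at distance $2$ always have exactly one common neighbour. Further definitions are collected in Section \ref{sec2}.

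It is an old open problem to decide which pairs $(s,t)$ are orders of generalized hexagons. The known examples with $s,t \geq 2$ have order $(q,q)$, $(q,q^3)$ or $(q^3,q)$ for a prime power $q$, see \cite{VM}. The general restrictions are the following.

\begin{prop} \label{prop1.1}
Suppose there is a generalized hexagon of order $(s,t)$ with $s,t \geq 2$.
\begin{itemize}
\item[$(a)$] {\rm (Feit and Higman \cite{FH})} The number $st$ is a square, and the rational functions of $s$, $t$ and $\sqrt{st}$ that give the eigenvalue multiplicities of the collinearity graph have integral values.
\item[$(b)$] {\rm (Haemers and Roos \cite{HR})} We have $t \leq s^3$ and $s \leq t^3$.
\end{itemize}
\end{prop}

\noindent Later work has extended $(b)$ to regular near polygons \cite{Ne2,HK}, characterized the case of equality \cite{DB}, and used $(a)$ to exclude special families such as $s=t^2+t$ \cite[Lemma 5.1]{BV}. One may ask how close to $s^3$ the parameter $t$ can be if $t \neq s^3$. For generalized quadrangles, Higman's bound is $t \leq s^2$, and $t<s^2$ implies $t \leq s^2-s$ \cite[1.2.5]{PT}. Swartz \cite{Sw} has recently improved this to $t \leq s^2-s-1$ for $s \geq 3$. These gaps are of lower order than the bound itself. As far as we know, it has been open, for quadrangles as well as for hexagons, whether the bound can be approached asymptotically from below. We answer this question for hexagons.

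\begin{theo} \label{theo1.2}
If there is a generalized hexagon of order $(s,t)$ with $s \geq 2$, then
\[ t=s^3 \qquad \mbox{or} \qquad t<\frac{s^3}{\sqrt{2}}. \]
Dually, if $t \geq 2$, then $s=t^3$ or $s<t^3/\sqrt{2}$.
\end{theo}

\noindent The proof uses no integrality condition. The conditions of Proposition \ref{prop1.1}$(a)$ can be tested for any single pair $(s,t)$, and we know no pair in the excluded range that passes all of them, but we are not aware of any argument by which they exclude the whole range. Theorem \ref{theo1.2} does not decide which orders occur below $s^3/\sqrt{2}$.

We will derive Theorem \ref{theo1.2} in Section \ref{sec4} from the following result, which is proved in Section \ref{sec3}.

\begin{theo} \label{theo1.3}
Let $\cS$ be a regular near $2d$-gon of order $(s,t)$ with $v$ points, where $d,s \geq 2$. Let $m$ be the multiplicity of the eigenvalue $-(t+1)$ of the collinearity graph, and let $r$ be the rank of the $v \times v$ matrix with entries $s^{-2\,\dist(x,y)}$. Put $\Pi := \sum_{i=0}^{d-1} p_i s^{-4i}$, where $p_i$ is the number of lines that are parallel to a given line and lie at distance $i$ from it. Then
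\begin{equation} \label{main}
2r + \frac{v(t+1)(s-2)}{\Pi} \; \leq \; m(m+1).
\end{equation}
\end{theo}

\noindent All the quantities in (\ref{main}) are determined by the parameters of $\cS$. In Section \ref{sec5} we show that equality holds for the hexagons of order $(s,s^3)$, and that for quadrangles (\ref{main}) gives back the bound $t \leq s^2-s$.

\medskip \noindent Several ingredients of the proof are classical. The Euclidean representation that we use goes back to the work of Shult and Yanushka \cite{SY} and of Brouwer and Wilbrink \cite{BW}. The bound $t \leq s^3$ is a Krein condition for this representation, see \cite[Section 6.5]{BCN}. Without its second term, (\ref{main}) is the absolute bound \cite{Ne1}. To obtain that second term we attach to every line a space of quadratic forms vanishing on all the points, and we estimate the dimension of the sum of these spaces by the trace argument behind Welch's bound \cite{We}. A related idea, namely to apply positive definite functions to the edges of a graph as well as to its vertices, was used by Bondarenko et al.\ \cite{BMPRV} to bound the number of $4$-cliques in a strongly regular graph.

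\section{Preliminaries} \label{sec2}

We recall the facts on near polygons that we need, and refer to \cite[Sections 6.4 and 6.5]{BCN} for background.

A near $2d$-gon $\cS$ of order $(s,t)$ is {\em regular} if there are constants $t_0,t_1,\ldots,t_d$ such that, whenever $\dist(x,y)=i$, exactly $t_i+1$ lines through $y$ contain a point at distance $i-1$ from $x$. Thus $t_0=-1$, $t_1=0$ and $t_d=t$. The collinearity graph is then distance-regular with $c_i=t_i+1$ and $b_i=s(t-t_i)$. The number $k_i$ of points at distance $i$ from a given point satisfies $k_0=1$ and $k_{i+1}c_{i+1}=k_ib_i$. Each distance matrix $A_i$ is a polynomial in the adjacency matrix $A=A_1$. Generalized quadrangles are the case $d=2$, and generalized hexagons are the case $d=3$, $t_2=0$.

By \cite[Lemma 1]{BW}, two lines $L$ and $M$ of $\cS$ are in one of the following two positions:
\begin{itemize}
\item $\pi_L$ is constant on $M$, and $\pi_M$ is constant on $L$;
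\item every point of either line has distance $\dist(L,M)$ from the other line, and $\pi_L$ maps $M$ bijectively onto $L$.
\end{itemize}
In the second case $L$ and $M$ are called {\em parallel}. In particular, a line is parallel to itself, at distance $0$. Note that $\dist(L,M) \leq d-1$.

\medskip \noindent From now on, $\cS$ is a regular near $2d$-gon of order $(s,t)$ with $v$ points, where $d,s \geq 2$.

\begin{lemma} \label{lem2.1}
Let $L$ be a line and $0 \leq i \leq d-1$. The number of lines parallel to $L$ at distance $i$ from $L$ is
\[ p_i = \frac{k_i(t-t_i)(t_{i+1}-t_i)}{t+1}. \]
\end{lemma}
\begin{proof}
Choose distinct points $x,x' \in L$, and let $Y$ be the set of points at distance $i$ from $x$ and $i+1$ from $x'$. By distance-regularity, $|Y|=k_ib_i/k_1=k_i(t-t_i)/(t+1)$.

Let $y \in Y$. There are $t_{i+1}+1$ lines through $y$ with a point at distance $i$ from $x'$. They include the $t_i+1$ lines through $y$ with a point at distance $i-1$ from $x$. If $M$ is one of the other $t_{i+1}-t_i$ lines, then $\pi_M(x)=y \neq \pi_M(x')$, so $M$ is parallel to $L$ at distance $i$. Conversely, a line $M$ parallel to $L$ at distance $i$ arises in this way from exactly one point of $Y$, namely $\pi_M(x)$.
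\end{proof}

\noindent Let $K$ be the $v \times v$ matrix with entries $K_{xy}=(-1/s)^{\dist(x,y)}$, and put $\kappa := \sum_{i=0}^d k_i s^{-2i}$. The following lemma is well known.

\begin{lemma} \label{lem2.2}
The eigenvalue $-(t+1)$ of $A$ has multiplicity $m=v/\kappa$. There are vectors $\bar{x} \in \R^m$, one for each point $x$, such that $\bar{x}^T \bar{y}=K_{xy}$ for all points $x$ and $y$.
\end{lemma}
\begin{proof}
If a point $w$ has distance $i$ from a line $L$, then
\[ \sum_{y \in L} K_{yw}=(-1/s)^i+s(-1/s)^{i+1}=0. \]
Adding these equations for the $t+1$ lines through a point gives $AK=-(t+1)K$. Write $K=f(A)$ with $f$ a polynomial. Then $K^2=f(-t-1)K$, and the diagonal entries show that $f(-t-1)=\kappa$. Hence $K/\kappa$ is the orthogonal projection onto the eigenspace of $-(t+1)$. So $K$ is positive semidefinite of rank $m=\tr(K/\kappa)=v/\kappa$, and it is the Gram matrix of a family of vectors in $\R^m$.
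\end{proof}

\noindent We write $K^{(2)} := \sum_{i=0}^d s^{-2i}A_i$ for the entrywise square of $K$, so that $r$ is the rank of $K^{(2)}$. Spaces of real matrices will always carry the inner product $\langle X,Y \rangle := \tr(X^TY)$.

\section{An inequality for regular near polygons} \label{sec3}

Let $V$ be the space of real symmetric $m \times m$ matrices, of dimension $m(m+1)/2$. Let $N$ be the subspace spanned by the matrices $\bar{w}\bar{w}^T$, where $w$ runs through the points of $\cS$.

\begin{lemma} \label{lem3.1}
The matrix $K^{(2)}$ is positive semidefinite, and $\dim N=r$.
\end{lemma}
\begin{proof}
We have $\langle \bar{x}\bar{x}^T,\bar{y}\bar{y}^T \rangle=K_{xy}^2$. So $K^{(2)}$ is the Gram matrix of a spanning family of $N$.
\end{proof}

\noindent For a line $L$, let $Z_L$ be the space of real symmetric matrices with rows and columns indexed by the points of $L$, whose diagonal entries and row sums are all zero.

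\begin{lemma} \label{lem3.2}
The space $Z_L$ has dimension $z := (s+1)(s-2)/2$.
\end{lemma}
\begin{proof}
The symmetric matrices with zero diagonal form a space of dimension $s(s+1)/2$. Let $x$, $y$, $y'$ be distinct points of $L$. Consider the symmetric matrix with entry $1$ on the pairs $\{x,y\}$ and $\{x,y'\}$, entry $-1$ on the pair $\{y,y'\}$, and $0$ elsewhere. Its row sum is $2$ at $x$ and $0$ at every other point. So the $s+1$ conditions on the row sums are independent.
\end{proof}

\noindent To each $C \in Z_L$ we associate the matrix
\[ \widehat{C} := \frac{s}{s+1} \sum_{x,y \in L} C_{xy}\, \bar{x}\bar{y}^T \in V, \]
and we put $R_L := \{ \widehat{C} \mid C \in Z_L \}$.

\begin{lemma} \label{lem3.3}
Let $C \in Z_L$, and let $w$ and $w'$ be points at distances $i$ and $j$ from $L$. Then
\[ \bar{w}^T \widehat{C}\, \bar{w}' = \frac{s+1}{s} \Big( -\frac{1}{s} \Big)^{i+j} C_{\pi_L(w),\pi_L(w')}. \]
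\end{lemma}
\begin{proof}
A point $x \in L$ has distance $i$ from $w$ if $x=\pi_L(w)$, and distance $i+1$ otherwise. Hence
\[ \bar{w}^T\bar{x}=(-1/s)^{i+1}\big( 1-(s+1)\delta_{x,\pi_L(w)} \big), \]
and similarly for $w'$. Substitute these expressions into the definition of $\widehat{C}$. Since the rows and columns of $C$ sum to zero, only the product of the two Kronecker deltas contributes. It gives $\frac{s}{s+1}(-1/s)^{i+j+2}(s+1)^2\,C_{\pi_L(w),\pi_L(w')}$.
\end{proof}

\begin{co} \label{co3.4}
For every line $L$, the space $R_L$ is orthogonal to $N$.
\end{co}
\begin{proof}
We have $\langle \widehat{C},\bar{w}\bar{w}^T \rangle=\bar{w}^T\widehat{C}\bar{w}$. By Lemma \ref{lem3.3}, this is a multiple of a diagonal entry of $C$, and hence zero.
\end{proof}

\begin{lemma} \label{lem3.5}
Let $C \in Z_L$ and $C' \in Z_M$. If $L$ and $M$ are not parallel, then $\langle \widehat{C},\widehat{C'} \rangle=0$. If they are parallel at distance $i$, then
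\[ \langle \widehat{C},\widehat{C'} \rangle = s^{-2i} \sum_{y,y' \in M} C'_{yy'}\, C_{\pi_L(y),\pi_L(y')}. \]
\end{lemma}
\begin{proof}
By the definition of $\widehat{C'}$,
\[ \langle \widehat{C},\widehat{C'} \rangle=\frac{s}{s+1}\sum_{y,y' \in M} C'_{yy'}\, \bar{y}^T\widehat{C}\,\bar{y}'. \]
Apply Lemma \ref{lem3.3} to each term. If the lines are not parallel, then $\pi_L(y)=\pi_L(y')$, and every term vanishes. If they are parallel at distance $i$, then $\dist(y,L)=\dist(y',L)=i$, and we obtain the stated formula.
\end{proof}

\noindent Let $P_L$ denote the orthogonal projection of $V$ onto $R_L$.

\begin{lemma} \label{lem3.6}
We have $\dim R_L=z$. Moreover, $\tr(P_LP_M)=zs^{-4i}$ if $L$ and $M$ are parallel at distance $i$, and $\tr(P_LP_M)=0$ if they are not parallel.
\end{lemma}
\begin{proof}
The case $M=L$ of Lemma \ref{lem3.5} says that $C \mapsto \widehat{C}$ is an isometry from $Z_L$ onto $R_L$. So $\dim R_L=z$. If $L$ and $M$ are not parallel, then $R_L$ and $R_M$ are orthogonal.

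Suppose that they are parallel at distance $i$. Take an orthonormal basis $C_1,\ldots,C_z$ of $Z_L$, and define $C'_j \in Z_M$ by $(C'_j)_{yy'} := (C_j)_{\pi_L(y),\pi_L(y')}$. As $\pi_L \colon M \to L$ is a bijection, $C'_1,\ldots,C'_z$ is an orthonormal basis of $Z_M$. By Lemma \ref{lem3.5}, $\langle \widehat{C_j},\widehat{C'_l} \rangle=s^{-2i}\delta_{jl}$. Therefore
\[ \tr(P_LP_M)=\sum_{j,l}\langle \widehat{C_j},\widehat{C'_l} \rangle^2=zs^{-4i}. \qedhere \]
\end{proof}

\begin{lemma} \label{lem3.7}
The sum $R$ of all the spaces $R_L$ has dimension at least $v(t+1)(s-2)/(2\Pi)$.
\end{lemma}
\begin{proof}
There is nothing to prove if $s=2$, so let $s \geq 3$. The number of lines is $\ell=v(t+1)/(s+1)$. Consider the self-adjoint operator $\Omega := \sum_L P_L$ on $V$, whose image lies in $R$. By Lemmas \ref{lem2.1} and \ref{lem3.6},
\[ \tr \Omega=\ell z, \qquad \tr \Omega^2=\sum_{L,M}\tr(P_LP_M)=\ell z\,\Pi. \]
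The Cauchy--Schwarz inequality, applied to the nonzero eigenvalues of $\Omega$, gives $(\tr \Omega)^2 \leq \operatorname{rank}(\Omega) \cdot \tr \Omega^2$. So $\dim R \geq \ell z/\Pi$, and $\ell z=v(t+1)(s-2)/2$.
\end{proof}

\noindent By Corollary \ref{co3.4}, $\dim N+\dim R \leq m(m+1)/2$. Theorem \ref{theo1.3} now follows from Lemmas \ref{lem3.1} and \ref{lem3.7}.

\section{Generalized hexagons} \label{sec4}

In this section $\cS$ is a generalized hexagon of order $(s,t)$ with $s \geq 2$. We put
\[ n := 1+st+s^2t^2, \qquad \Delta := s^2+st+t^2, \qquad \alpha := s^4-s^3+s^2-s+1. \]

\begin{lemma} \label{lem4.1}
We have $v=(s+1)n$, $m=s^3n/\Delta$ and $\Pi=1+t^3/s^6$.
\end{lemma}
\begin{proof}
Here $k_1=s(t+1)$, $k_2=s^2t(t+1)$ and $k_3=s^3t^2$. This gives the value of $v$, and
\[ \kappa=1+\frac{t+1}{s}+\frac{t(t+1)}{s^2}+\frac{t^2}{s^3}=\frac{(s+1)\Delta}{s^3}. \]
The value of $m$ follows from Lemma \ref{lem2.2}. By Lemma \ref{lem2.1}, $p_0=1$, $p_1=0$ and $p_2=s^2t^3$.
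\end{proof}

\noindent The eigenvalues of $A$ are $s(t+1)$, which is simple, $-(t+1)$ and $s-1 \pm \sqrt{st}$, see \cite[Section 6.5]{BCN}. The next lemma is the usual proof of the Haemers--Roos inequality, with attention to the rank.

\begin{lemma} \label{lem4.2}
We have $t \leq s^3$. If $t<s^3$, then $r=v$. If $t=s^3$, then $v-r$ is the multiplicity of the eigenvalue $s-1-s^2$.
\end{lemma}
\begin{proof}
Put $\zeta := s^{-2}$, so that $K^{(2)}=I+\zeta A+\zeta^2A_2+\zeta^3A_3$. On the all-one vector this matrix has a positive eigenvalue. We have $A_2=A^2-(s-1)A-s(t+1)I$, and on the other eigenspaces $A_3=-I-A-A_2$. With $e=\pm\sqrt{st}$, we find the following eigenvalues.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$A$ & $A_2$ & $A_3$ & $K^{(2)}$ \\
\hline \hline
$-(t+1)$ & $t(t+1)$ & $-t^2$ & $(1-\zeta)(1-t\zeta+t^2\zeta^2)$ \\
\hline
$s-1+e$ & $(s-1)e-s$ & $-se$ & $(1-\zeta)(1+s\zeta)(1+e\zeta)$ \\
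\hline
\end{tabular}
\end{center}
All the factors in the last column are positive, except possibly $1-\sqrt{st}/s^2$. This one is nonnegative by Lemma \ref{lem3.1}, and it vanishes exactly when $t=s^3$.
\end{proof}

\begin{prop} \label{prop4.3}
If $t \neq s^3$, then
\begin{equation} \label{hex}
2+\frac{(s-2)(t+1)s^6}{s^6+t^3} \; \leq \; \frac{s^3\big( \alpha t^2+s(s^2-s+1)t+s^2 \big)}{\Delta^2}.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem4.1},
\begin{align*}
\Delta(m+1) &= (s^5+1)t^2+s(s^3+1)t+s^2(s+1) \\
&= (s+1)\big( \alpha t^2+s(s^2-s+1)t+s^2 \big).
\end{align*}
So the right side of (\ref{hex}) equals $m(m+1)/v$. By Lemma \ref{lem4.2} we have $r=v$, and (\ref{hex}) is (\ref{main}) divided by $v$.
\end{proof}

\begin{lemma} \label{lem4.4}
If $t<s^3$, then $2t^2<s^6$.
\end{lemma}
\begin{proof}
Suppose that $t<s^3$ and $2t^2 \geq s^6$. If $s=2$, then $t \in \{6,7\}$. The left side of (\ref{hex}) is then $2$, while the right side is $3488/2704$ or $4680/4489$. This is impossible, so $s \geq 3$.

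Let $F$ and $G$ be the left and right sides of (\ref{hex}), multiplied by $t^2/s^6$. Note that $t>s^3/2$ and $s^6+t^3 \leq t^2(t+2)$. Hence
\[ F \geq 1+\frac{(s-2)(t+1)}{t+2}=s-1-\frac{s-2}{t+2}>s-1-\frac{2(s-2)}{s^3}. \]
To estimate $G$, we use
\[ s(s^2-s+1)t+s^2 \leq s^3t<2t^2, \qquad \Delta^2>t^2(t+s)^2>t^3(t+2s). \]
Together with $t<s^3$, these give
\[ G<\frac{\alpha+2}{s^3} \cdot \frac{t}{t+2s}<\frac{\alpha+2}{s(s^2+2)}=s-1-\frac{s^2-s-3}{s(s^2+2)}. \]
Since $F \leq G$, it follows that $s^2(s^2-s-3)<2(s-2)(s^2+2)$. This can be rewritten as
\[ s^3(s-3)+(s-2)^2+4<0, \]
which is false for $s \geq 3$.
\end{proof}

\noindent The first claim of Theorem \ref{theo1.2} is a consequence of Lemmas \ref{lem4.2} and \ref{lem4.4}. The second claim is the first one applied to the point-line dual of $\cS$, which is a generalized hexagon of order $(t,s)$.

\medskip \noindent The constant $1/\sqrt{2}$ is the best that (\ref{hex}) can give for large $s$. Indeed, if $s \to \infty$ and $t/s^3 \to c>0$, then $F=s-2+2c^2+o(1)$ and $G=s-1+o(1)$. So (\ref{hex}) eventually holds when $2c^2<1$.

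\section{Equality, and a connection with generalized quadrangles} \label{sec5}

The hexagons of order $(s,s^3)$ escape Lemma \ref{lem4.4} because for them $r$ drops to roughly $v/2$. This drop is exactly as large as Theorem \ref{theo1.3} requires.

\begin{prop} \label{prop5.1}
Equality holds in {\rm (\ref{main})} for every generalized hexagon of order $(s,s^3)$ with $s \geq 2$.
\end{prop}
\begin{proof}
By Lemma \ref{lem4.1}, $v=(s+1)(s^8+s^4+1)$, $m=s^5-s^3+s$ and $\Pi=s^3+1=t+1$. Let $m'$ be the multiplicity of the eigenvalue $s-1+s^2$. From $\tr A=0$ we get
\[ 2s^2m'=(s^2-s+1)(v-1-m)+(s^3+1)(m-s)=s^5(s^3+1)^2. \]
By Lemma \ref{lem4.2}, $r=1+m+m'$. After subtracting $2m$ from both sides, equality in (\ref{main}) reads
\[ 2+s^3(s^3+1)^2+(s^2-s-2)(s^8+s^4+1)=m(m-1). \]
Both sides are equal to $s^{10}-2s^8+3s^6-s^5-2s^4+s^3+s^2-s$.
\end{proof}

\noindent Finally, we specialize Theorem \ref{theo1.3} to $d=2$. The result is known \cite[1.2.5]{PT}, and we include it to show that the gaps for quadrangles and for hexagons come from the same inequality.

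\begin{prop} \label{prop5.2}
A generalized quadrangle of order $(s,t)$ with $s \geq 2$ satisfies $t=s^2$ or $t \leq s^2-s$.
\end{prop}
\begin{proof}
We have $v=(s+1)(st+1)$, $m=s^2(st+1)/(s+t)$ and $\Pi=1+t^2/s^3$. The nontrivial eigenvalues of $A$ are $s-1$ and $-(t+1)$. With $\zeta=s^{-2}$, the corresponding eigenvalues of $K^{(2)}$ are $(1-\zeta)(1+s\zeta)$ and $(1-\zeta)(1-t\zeta)$. So $t \leq s^2$, and $r=v$ if $t<s^2$. In the latter case, (\ref{main}) divided by $v$ becomes
\[ 2+\frac{(s-2)(t+1)s^3}{s^3+t^2} \leq \frac{s^2\big( (s^2-s+1)t+s \big)}{(s+t)^2}. \]
Clearing the denominators and factoring, we obtain
\[ t\,(s^2-s-t)\,\big( 2t^2-s(s-2)(s+1)t+s^4(s-1) \big) \geq 0. \]
The last factor is positive, since $s(s-2)(s+1)t \leq s^3(s^2-s-2)<s^4(s-1)$. Hence $t \leq s^2-s$.
\end{proof}

\end{document}
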